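# Exact low-temperature magnetic properties and phase diagrams of the spin-3/2 Blume–Capel model on the hexagonal Ising nanowire

Claude

*Autonomous unpublished manuscript*

## Abstract

The magnetization, correlation length, entropy, specific heat and phase diagrams of the spin-3/2 Blume–Capel model on the core-shell hexagonal Ising nanowire (HIN) are derived with controlled errors and without any decoupling approximation. The magnetization curve of a long wire of length $L$ is obtained uniformly in temperature. Order is lost at $T\simeq W/\ln L$, where $W$ is an explicit piecewise linear function of the crystal field. The crossover between the spin-3/2 and spin-1/2 states is solved in closed form at low temperatures. Finally, for wires coupled by a weak exchange $J'$, it is proved that $T\simeq W/\ln(1/J')$ is a true phase boundary and that a true first-order transition separates the two ordered phases.

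## 1. Introduction

Core-shell nanowires are of interest for magnetic recording and sensing, and Ising models with a crystal field are often used to describe them. Kocakaplan and Ertaş [1] treated the spin-3/2 HIN by effective-field theory (EFT). They reported a second-order line, with $T_C=7.85$ at $D=1$, and a first-order line between the ferromagnetic phases $F_{3/2}$ and $F_{1/2}$, together with its end point. Related wires are still studied by the mean-field approximation [2].

On the other hand, an isolated wire has no phase transition at $T>0$ [3], and Strečka, Karl'ová and Krupnitska [4] showed that EFT transitions of this kind are spurious. The closest transfer-matrix work concerns the mixed spin (1/2-1) HIN. Pimenta, Rojas and de Souza [5] found a sharp pseudo-transition in it numerically, and Rojas [6] described this by an effective two-level matrix. Closed solutions are available for smaller cross-sections [7, 8]. We should also mention that domain-wall descriptions of long cylinders are due to Privman and Fisher [9] and, rigorously, to Borgs and Imbrie [10]. Logarithmic laws for the critical temperature of weakly coupled Ising chains go back to Refs. [11, 12].

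These studies show that the phase diagram of Ref. [1] cannot hold as stated, but to our knowledge they do not determine what replaces it. We determine this here for a single wire and for an array of wires.

The paper is arranged as follows. Section 2 reduces the $4^7\times4^7$ transfer matrix. Section 3 contains the results and their derivations, and Section 4 a summary. The proof for the array is given in the Appendix.

## 2. Formalism

The Hamiltonian is

$$H=-J_S\sum_{\langle ij\rangle}S_iS_j-J_C\sum_{\langle mn\rangle}S_mS_n-J_1\sum_{\langle im\rangle}S_iS_m-D\sum S^2-h\sum S. \tag{1}$$

The spins take the values $\pm1/2,\pm3/2$, and the last two sums run over all sites. A shell spin has four shell neighbors and one core neighbor. A core spin has two core neighbors and six shell neighbors. The wire has $L$ layers and is periodic.

We set $J_C=k_B=1$, $J_S=1+\Delta_S>0$, $J_1=r\ne0$ and $\beta=1/T$. Until Section 3.3 we take $h=0$. Reversing the core then changes the sign of $r$, so we assume $r>0$.

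A layer $\sigma$ consists of a core spin $\sigma_0$ and shell spins $\sigma_1,\dots,\sigma_6$, with $\sigma_7=\sigma_1$. Completing squares gives $H=\sum_j[E(\sigma^j)+d(\sigma^j,\sigma^{j+1})]$, where

$$d(\sigma,\tau)=W_0\sum_{i=0}^6p_i(\sigma_i-\tau_i)^2,\qquad W_0=3J_S+\tfrac12, \tag{2}$$

$$E(\sigma)=\frac16\sum_{i=1}^6e(\sigma_i,\sigma_0)+\frac{J_S}{2}\sum_{i=1}^6(\sigma_i-\sigma_{i+1})^2, \tag{3}$$

$$e(s,c)=-6(2J_S+D)s^2-(1+D)c^2-6rsc. \tag{4}$$

The weights $p_0=1/(2W_0)$ and $p_1=\dots=p_6=J_S/(2W_0)$ sum to one.

**Ground states.** By Eqs. (2)–(4), a ground state repeats one layer, whose uniform shell $s$ and core $c$ have the same sign. Comparing the four cases shows that $(s,c)$ passes directly from $(\frac12,\frac12)$ to $(\frac32,\frac32)$ at

$$D_0=-\frac{12J_S+1+6r}{7},\qquad\text{provided that}\qquad 3r<4+8\Delta_S<17r. \tag{5}$$

Indeed, at $D_0$ one has $e(s,s)=0$ for every $s$, and

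$$e(\tfrac32,\tfrac12)=\tfrac37(17r-4-8\Delta_S),\qquad e(\tfrac12,\tfrac32)=\tfrac37(4+8\Delta_S-3r). \tag{6}$$

If the first expression is negative, $(\frac32,\frac12)$ is the ground state for $-2J_S-r/4<D<-1-9r/2$. If the second is negative, $(\frac12,\frac32)$ is the ground state for $-1-3r/2<D<-2J_S-3r/4$.

Call a layer *uniform* if all seven spins have the same value $s$. Its energy is $U(s)=-7(D-D_0)s^2$. For any layer,

$$E(\sigma)-\sum_ip_iU(\sigma_i)=E(\sigma)\big|_{D=D_0}-(D-D_0)\sum_i(1-7p_i)\sigma_i^2. \tag{7}$$

Under condition (5), the first term on the right is positive for every nonuniform layer. For such layers, (7) is therefore at least some $\gamma>0$ for all $D$ in an interval $I$ around $D_0$. If $\Delta_S=0$, then $p_i=1/7$ and $I$ is the whole real line.

We call condition (5) together with $D\in I$ the *rigid regime*. It includes both phase diagrams of Ref. [1], for which $r=\pm1$ and $\Delta_S=0$.

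**Transfer matrix.** From now on, a constant is subtracted from $E$ and $U$ so that $\min E=0$. Put

$$V(\sigma,\tau)=\exp\{-\beta[\tfrac12E(\sigma)+d(\sigma,\tau)+\tfrac12E(\tau)]\}.$$

Let $\lambda_+$ and $\lambda_-$ be its largest eigenvalues in the sectors even and odd under spin reversal. The magnetic correlation length is $\xi=1/\ln(\lambda_+/\lambda_-)$. In the infinite wire a layer has probability $\psi(\sigma)^2$, where $\psi$ is the normalized Perron vector.

We use two sets $G$ of retained layers:

- **Case I.** $D$ is fixed and is not on a ground-state boundary. Then $G=\{g,-g\}$ is the pair of ground layers.
- **Case II.** The system is in the rigid regime. Then $G$ is the set of four uniform layers.

In both cases $E\ge\gamma>0$ outside $G$. We write $\eta=e^{-\epsilon/T}$, where $\epsilon>0$ may be decreased from line to line. Estimates hold for small $T$, and in Case II they are uniform in $D\in I$. Since $V=\mathrm{diag}(e^{-\beta E})+O(\eta)$, we have $\lambda_\pm=1+O(\eta)$ and $\psi=O(\eta)$ outside $G$. Also $\lambda_+\ge1$.

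Eliminating the components outside $G$ from $V\psi=z\psi$ gives the Schur complement

$$\Gamma_{gg'}(z)=\sum_{\text{paths}}z^{-k}e^{-\beta A},\qquad A=\frac{E(g)+E(g')}{2}+\sum_{j=1}^kE(\sigma^j)+\sum_{j=0}^kd(\sigma^j,\sigma^{j+1}). \tag{8}$$

A path runs from $\sigma^0=g$ to $\sigma^{k+1}=g'$ through $k\ge0$ layers outside $G$. For $z\ge1/2$, the terms of order $k$ sum to at most $(2\cdot4^7e^{-\beta\gamma})^k$. Hence the series converges and $\partial_z\Gamma=O(\eta)$.

In either sector, $z-V$ is positive semidefinite exactly when $z-\Gamma(z)$ is. Thus $\lambda_\pm$ is the largest eigenvalue of $\Gamma(\lambda_\pm)$ in its sector.

In the rigid regime, Eqs. (2) and (7) give the inequality on which our closed forms rest. A sequence of layers with uniform ends and $k$ nonuniform members has cost

$$A\ge k\gamma+\sum_ip_iA_i, \tag{9}$$

where $A_i$ is the cost of the uniform sequence obtained by copying column $i$ into all seven columns.

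## 3. Analytical results and discussions

### 3.1. Magnetic properties

#### 3.1.1. Magnetizations

In Case I, let $W$ be the least cost of a path from $g$ to $-g$, and let $n$ be the number of paths attaining it. Let $m$ be the magnetization per site. Its ground-state magnitude is $m_0=(6s\pm c)/7$, with the sign of $r$.

**Result 1.** *In Case I,*

$$\xi=\frac{e^{W/T}}{2n}\,[1+O(\eta)], \tag{10}$$

$$\lim_{L\to\infty}\ \sup_{T>0}\left|\langle m^2\rangle-m_0^2\,Y\!\left(nLe^{-W/T}\right)\right|=0,\qquad Y(u)=\frac{\tanh u}{u}. \tag{11}$$

*All minimal paths have uniform shells, so $W$ is a shortest-path length on the sixteen states $(s,c)$. For $\Delta_S=0$ and $4/17<|r|<4/3$, one has $D_0=-(13+6|r|)/7$ and the following values.*

| Range | $W$ | $n$ |
|---|---|---|
| $D<D_0$ | $7/2$ | 1 |
| $D_0<D<D_0+\frac12$ | $21/2+28(D-D_0)$ | 1 |
| $D_0+\frac12<D<D_0+1$ | $35/2+14(D-D_0)$ | 2 |
| $D>D_0+1$ | $63/2$ | 1 |

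*At $D_0+\frac12$ and $D_0+1$, $W$ is continuous and $n=3$.*

*Derivation.* The eigenvalues satisfy $\lambda_\pm=\Gamma_{gg}(\lambda_\pm)\pm\Gamma_{g,-g}(\lambda_\pm)$. Paths with $k\gamma>W+1$ contribute $O(e^{-\beta(W+1)})$, and only finitely many others exist. Hence $\Gamma_{g,-g}=ne^{-\beta W}[1+O(\eta)]$. Subtracting the two equations and using $\partial_z\Gamma=O(\eta)$ gives Eq. (10).

By Eq. (3), the cost of a path is the mean cost of six sequences, each made by copying one shell column around the shell, plus the ring terms. Each sequence costs at least $W$. The ring terms of a minimal path therefore vanish.

For the couplings in the table, Eq. (9) shows in the same way that minimal paths contain only uniform layers. A step of size $l$ then costs $7l^2/2$. For $D<D_0$, one unit step is optimal. For $D>D_0$, each visit to $\pm1/2$ adds $14(D-D_0)$. The candidates have steps $(1,1,1)$, $(1,2)$, $(2,1)$ and $(3)$, and comparing them gives the table.

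For Eq. (11), put $\rho=e^{-1/\xi}$. The two leading eigenvectors are $(|g\rangle\pm|-g\rangle)/\sqrt2+O(\eta)$, and all other eigenvalues are $O(\eta)$. The correlation of two layer magnetizations at distance $0<j<L$ is thus

$$m_0^2\,\frac{\rho^j+\rho^{L-j}}{1+\rho^L}+O(\eta).$$

Averaging over $j$ gives $m_0^2Y(L/2\xi)+O(\eta)+O(1/L)$, the form familiar from a domain-wall gas [9]. Since $uY'(u)$ is bounded, Eq. (10) makes the difference in (11) arbitrarily small for large $L$ and all $T$ below a small $T_0$.

For $T\ge T_0$, fix every layer up to its overall sign. The signs form an Ising ring with couplings of modulus at most $9W_0/2$. With $t=\tanh(9\beta W_0/2)$, their correlations are bounded by $(t^j+t^{L-j})/(1-t^L)$. Summing gives

$$\langle m^2\rangle\le\frac{9}{4L}\,e^{9W_0/T}\qquad\text{for all }T\text{ and }D. \tag{12}$$

Both terms in (11) therefore vanish uniformly on $T\ge T_0$. ∎

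At the point $r=\pm1$, $\Delta_S=0$, $D=1$, the EFT value $T_C=7.85$ is thus replaced by the size-dependent ordering temperature $31.5/\ln L$.

#### 3.1.2. Correlation length

The energy $W$ jumps by a factor of three at $D_0$, so Eq. (10) cannot be uniform in $D$. The next formula is uniform.

**Result 2.** *In the rigid regime there is a curve $D_p(T)=D_0+O(\eta)$ with the following property. Put $w=e^{-W_0/T}$ and $\delta=14(D-D_p)/T$. Then, uniformly in $D\in I$,*

$$\xi^{-1}=\ln(\Lambda_+/\Lambda_-)\,[1+O(\eta)], \tag{13}$$

$$2\Lambda_\pm=e^\delta(1\pm w^9)+1\pm w+\sqrt{[e^\delta(1\pm w^9)-1\mp w]^2+4e^\delta(w\pm w^4)^2}.$$

*Derivation.* We use Case II at $z=\lambda_+$ and label the uniform layers by $2s$. Put $y_{2s}=e^{-\beta U(s)/2}$, so that $\max(y_1,y_3)=1$.

The diagonal entries are $\Gamma_{ii}=y_i^2(1+\Sigma_i)$, with $\Sigma_i=O(\eta)$. Each interior layer enters $\Sigma_i$ through $e^{-\beta(E-f)}$, where $f=-T\ln\lambda_+$. Since $|\partial_D(E-f)|\le14$, we have $\partial_D\Sigma_i=O(\beta\eta)$. Therefore

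$$\Phi=\ln\frac{\Gamma_{33}}{\Gamma_{11}}=14\beta(D-D_0)+\ln\frac{1+\Sigma_3}{1+\Sigma_1} \tag{14}$$

has a unique zero, which defines $D_p$. This is an exact version of the balance condition of Ref. [6]. Moreover, $\Phi-\delta=O(\eta)\min(1,|\delta|)$, so

$$\Gamma_{33}-\Gamma_{11}=2y_3y_1\sinh(\delta/2)\,[1+O(\eta)]. \tag{15}$$

By Eq. (9), the terms with $k\ge1$ in an off-diagonal entry sum to $O(\eta)$ times the largest weight of a uniform sequence with the same ends. Hence

$$\begin{aligned}
\Gamma_{31}&=y_3y_1w\,[1+O(\eta)],\qquad \Gamma_{1,-1}=y_1^2w\,[1+O(\eta)],\\
\Gamma_{3,-1}&=y_3y_1\,[w^4+O(\eta)(w^4+y_1^2w^2)],\\
\Gamma_{3,-3}&=y_3^2\,[w^9+O(\eta)(w^9+y_1^2w^5+y_1^4w^3)].
\end{aligned} \tag{16}$$

The splitting $\lambda_+-\lambda_-$ can be far smaller than these errors, so we express it as an integral of positive terms. For $|t|\le1$, let $\varphi(t)$ be the largest eigenvalue of the $2\times2$ matrix $\Gamma_{ij}+t\Gamma_{i,-j}$, with $i,j\in\{3,1\}$. Let $(v_3,v_1)$ be its positive unit eigenvector. Since $\partial_z\Gamma=O(\eta)$,

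$$\lambda_+-\lambda_-=[1+O(\eta)]\int_{-1}^1\varphi'(t)\,dt,\qquad \varphi'=v_3^2\Gamma_{3,-3}+2v_3v_1\Gamma_{3,-1}+v_1^2\Gamma_{1,-1}.$$

The eigenvalue equation gives $y_3y_1wv_3\le2v_1$. Consequently,

$$v_3v_1y_3y_1^3w^2\le2v_1^2y_1^2w,\qquad v_3^2y_3^2y_1^4w^3\le4v_1^2y_1^2w,\qquad v_3^2y_3^2y_1^2w^5\le2v_3v_1y_3y_1w^4.$$

All the errors in (16) thus become relative errors:

$$\varphi'=\left(v_3^2y_3^2w^9+2v_3v_1y_3y_1w^4+v_1^2y_1^2w\right)[1+O(\eta)]. \tag{17}$$

Next, $v_3/v_1=\exp(\operatorname{arsinh}\omega)$, where $\omega$ is the difference of the diagonal entries divided by twice the off-diagonal entry. Equations (15) and (16), with $e^{|\delta|/2}\le1+2|\sinh(\delta/2)|$, give

$$\omega=\omega_0+O(\eta)(1+|\omega_0|),\qquad \omega_0=\frac{\sinh(\delta/2)}{w}-\frac t2e^{-\delta/2}. \tag{18}$$

So $\operatorname{arsinh}\omega=\operatorname{arsinh}\omega_0+O(\eta)$. Thus $v_3$, $v_1$ and the splitting are determined by (15) and (16) up to factors $1+O(\eta)$.

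Finally, take the $4\times4$ matrix $\tilde y_{2s}\tilde y_{2s'}w^{(s-s')^2}$, with $\tilde y_{\pm1}=y_1$ and $\tilde y_{\pm3}=y_1e^{\delta/2}=y_3[1+O(\eta)]$. It also satisfies (15) and (16). Its leading even and odd eigenvalues are $y_1^2\Lambda_\pm=1+O(\eta)$, which proves Eq. (13). ∎

In particular, $\xi\simeq1/(2w)$ for $\delta\ll-w$, $\xi\simeq1/w$ at $\delta=0$, and $\xi\simeq\delta^2/(2w^3)$ for $w\ll\delta\ll1$. The jump of $W$ is resolved into a quadratic growth of $\xi$ with $D-D_p$.

#### 3.1.3. Quadrupole moment, entropy and specific heat

We now consider the infinite wire and define

$$x=\frac{\delta}{w},\qquad \nu(x)=\frac12\left[1+\frac{x-1}{\sqrt{(x-1)^2+4}}\right].$$

**Result 3.** *In the rigid regime, for bounded $x$, the quadrupole moment per site is*

$$q=\tfrac14+2\nu(x)+O(\eta). \tag{19}$$

*For $r=\pm1$ and $\Delta_S=0$, put $\kappa=10/7$. The crossover curve, the entropy per site and the specific heat per site are then*

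$$D_p=-\frac{19}{7}+\frac{T}{14}e^{-\kappa/T}[1+O(\eta)], \tag{20}$$

$$S=\frac17\left(1+\frac\kappa T\right)e^{-\kappa/T}\,[1-\nu(x)+O(\eta)], \tag{21}$$

$$C=\frac27\left(1+\frac\kappa T\right)^2\frac{e^{9/(14T)}}{[(x-1)^2+4]^{3/2}}\,[1+O(\eta)]. \tag{22}$$

*Derivation.* At $t=1$, Eq. (18) gives $\omega=(x-1)/2+O(\eta)$. Hence $v_3^2=\nu(x)+O(\eta)$, which is Eq. (19).

For the stated couplings, consider closed paths at $D_0$. Each column that changes costs at least 1 through $d$. If the only changing column is a shell column, the ring terms add at least 1. Any path that changes the shell therefore costs at least 2.

If only the core changes, each interior layer adds $e(s,c)$. This equals $3/7$ for $(s,c)=\pm(\frac12,\frac32)$ and is at least 3 otherwise. Hence, for $D-D_0=O(\eta)$,

$$\Sigma_1=e^{-\beta\kappa}[1+O(\eta)],\qquad \Sigma_3=O(e^{-2\beta}).$$

Equation (14) now gives Eq. (20).

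Measure energies from $U(1/2)$. Let $a_3,a_1$ be the diagonal entries and $a$ the off-diagonal entry of $\Gamma(\lambda_+)$ in the even sector. Then

$$\lambda_+=\tfrac12(a_3+a_1)+\sqrt{X^2+a^2},\qquad X=\tfrac12(a_3-a_1)=\tfrac12w[x-1+O(\eta)],$$

with $a=w[1+O(\eta)]$ and $\ln\lambda_+=e^{-\beta\kappa}[1+O(\eta)]$.

Let primes now denote total $\beta$-derivatives at fixed $D$. Series (8) may be differentiated term by term, because $A=O(k+1)$. For bounded $x$, Eq. (20) gives $14(D-D_0)=Te^{-\beta\kappa}[1+O(\eta)]$. Differentiating the eigenvalue equation shows that $\lambda_+'=O(e^{-\beta\kappa})$, and then

$$a_1'=-\kappa e^{-\beta\kappa}[1+O(\eta)],\qquad a_3'=Te^{-\beta\kappa}[1+O(\eta)],\qquad a'=O(w).$$

The second derivatives of these entries are $O(e^{-\beta\kappa})(1+|\lambda_+''|)$. It follows that

$$\lambda_+'=e^{-\beta\kappa}[-\kappa+(T+\kappa)\nu+O(\eta)],$$

$$\lambda_+''=\frac{(X'a-Xa')^2}{(X^2+a^2)^{3/2}}+O(e^{-\beta\kappa})(1+|\lambda_+''|).$$

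Substitute these into $7S=\ln\lambda_+-\beta(\ln\lambda_+)'$ and $7C=\beta^2(\ln\lambda_+)''$. Since $W_0-2\kappa=9/14$, Eqs. (21) and (22) follow. ∎

The wire thus has a pseudo-transition of the kind found numerically for mixed spins [5]. On heating at $D$ slightly above $-19/7$, it passes from the spin-3/2 state to the spin-1/2 state, which gains entropy from core excitations. The specific-heat peak grows without bound as $D\downarrow-19/7$.

### 3.2. Phase diagrams

For a single wire, put $\theta=T\ln L$ and let $L\to\infty$. By Eq. (11), $\langle m^2\rangle$ tends to $m_0^2$ for $\theta<W(D)$ and to zero for $\theta>W(D)$. The table in Result 1 is therefore the exact boundary of the ordered regions in the $(D,\theta)$ plane.

The same diagram governs true thermodynamic transitions. Place infinitely long wires on a square lattice. Let layers $\sigma,\tau$ at equal height in adjacent wires interact through $-J'\mu(\sigma)\mu(\tau)$, where $\mu$ is the mean shell spin.

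**Result 4.** *Let $J'=e^{-\theta/T}$ with $\theta>0$ fixed, and let $T$ be sufficiently small.*

*(a) In Case I with $\theta>W(D)$, the array has a unique Gibbs state.*

*(b) In Case I with $\theta<W(D)$, the array has long-range order. Its shell magnetization tends to the ground-state value as $T\to0$.*

*(c) In the rigid regime with $\theta<W_0$, the moment $q$ is discontinuous in $D$. As $T\to0$, the position of the jump tends to $D_0$ and its size tends to 2.*

*(d) In the rigid regime with $\theta>W_0$, one has $q=\frac14+2\nu(x)+o(1)$ uniformly in $D$. Any jump of $q$ therefore vanishes as $T\to0$.*

The proof is in the Appendix. To leading order, the array orders at $T\simeq W(D)/\ln(1/J')$. The strong first-order $F_{3/2}$–$F_{1/2}$ line ends at $T\simeq W_0/\ln(1/J')$, which is the counterpart of the end point in Ref. [1].

For the couplings of Ref. [1], this end point lies at the ordering temperature of $F_{1/2}$, to leading order. The limiting boundary has a vertical segment $7/2\le\theta\le21/2$ at $D=-19/7$, and kinks at $D=-31/14$ and $D=-12/7$. For $r<0$ the same diagram holds with the core reversed.

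### 3.3. Hysteresis behaviors

The equilibrium magnetization of an isolated wire is analytic in $h$ [3], so it has no hysteresis loop. In the crossover region its exact form can be found. Put $b=7h/(Tw)$ for $r>0$ and $b=5h/(Tw)$ for $r<0$.

**Result 5.** *In the rigid regime, for bounded $x$ and $b$, the shell magnetization is $M_S=\partial\Psi/\partial b+O(\eta)$, where $\Psi$ is the largest root of*

$$\left[(\Psi-x)^2-\tfrac94b^2\right]\left[\Psi^2-\tfrac14b^2-1\right]-2\Psi(\Psi-x)-\tfrac32b^2+1=0. \tag{23}$$

*The core magnetization is $M_C=\operatorname{sgn}(r)M_S+O(\eta)$.*

*Derivation.* The field multiplies the weight of the uniform layer $s$ by $e^{wbs}$. It changes each interior factor in Eq. (8) by $1+O(w)$, and hence changes each $\Sigma_i$ by $O(w\eta)$. By Eqs. (15) and (16), $\Gamma$ is proportional to $\mathbb 1+w[R+O(\eta)]$, where

$$R=\begin{pmatrix}x+\frac32b&1&0&0\\1&\frac12b&1&0\\0&1&-\frac12b&1\\0&0&1&x-\frac32b\end{pmatrix}.$$

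The largest eigenvalue $\Psi$ of $R$ is simple, so $\psi$ agrees with its eigenvector up to $O(\eta)$. The mean of $s$ in this eigenvector is $\partial\Psi/\partial b$. Equation (23) is the characteristic equation of $R$. ∎

## 4. Summary and conclusion

We have replaced the EFT phase diagram of the spin-3/2 HIN by an asymptotically exact one. A single function $W(D)$ fixes the ordering temperature of a long wire and the true phase boundary of a weakly coupled array. In an isolated wire the EFT first-order line becomes a four-state crossover, whose correlation length, entropy, specific heat and equation of state were obtained in closed form. In the array it becomes a true first-order transition.

Apart from Eqs. (11) and (12), the results are low-temperature asymptotics. They do not determine the order of the array's order–disorder transition or the fine structure of its end point. Rate-dependent hysteresis, which requires a dynamics, is not treated.

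## Appendix. Proof of Result 4

We normalize $V$ so that $\lambda_+=1$. All entries of its powers are then at most 1.

**Part (a).** Regard layers as the sites of $\mathbb Z^3$. For a finite set of $\ell$ sites and a site $y$ outside it, consider two boundary conditions differing only at $y$. Let $k_y$ be the largest Kantorovich distance, for the Hamming metric, between the resulting Gibbs distributions. The Dobrushin–Shlosman criterion [13] gives uniqueness if $\sum_yk_y<\ell$.

Take $\ell=\lceil e^{\beta\theta'}\rceil$ consecutive layers of one wire, with $W<\theta'<\theta$. Each of the $4\ell$ lateral sites has $k_y=O(\beta J'\ell)$, so together they contribute $o(\ell)$.

For the two end sites, removing the lateral couplings changes $k_y$ by $O(\beta J'\ell^2)=o(\ell)$. Without these couplings,

$$V^j(\sigma,\tau)=\psi(\sigma)\psi(\tau)+O(e^{-j/\xi}),\qquad \min\psi\ge\min V\ge e^{-O(\beta)}.$$

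By Eq. (10), $\ell/\xi\gg\beta$. The layer at distance $\lfloor\ell/4\rfloor$ from the altered end therefore has distribution $\psi^2[1+o(1)]$, whatever the two ends are. We can couple the two distributions to agree there with probability $1-o(1)$. By the Markov property they can then agree up to the other end. Thus $\sum_yk_y\le\ell/2+o(\ell)$.

**Parts (b) and (c).** We use the chessboard method [14], applied to first-order transitions as in Ref. [15]. For (b), take Case I and $W_*=W$. For (c), take Case II and $W_*=W_0$. In both cases the off-diagonal entries of $\Gamma$ are $O(e^{-\beta W_*})$, and $\theta<W_*$.

Fix $0<\alpha\le1/576$. Choose an even $\ell$ so that $K=\beta J'\ell$ tends to a large constant as $T\to0$. A segment of $\ell$ layers has *type* $g\in G$ if at least $(1-\alpha)\ell$ of its layers equal $g$. A *cell* consists of the segments at equal height in $2\times2$ adjacent wires. It is *good* if all four have the same type, and *bad* otherwise.

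Tile a torus by $N^3$ cells, with $N$ even. The measure is reflection positive in the planes between cells, since the bonds crossing them couple mirror images ferromagnetically. For an event in a cell, let $\mathfrak z$ be the $N^3$-th root of the probability that its reflections occur in all cells. Then $\mathfrak z$ is subadditive, and the probability that the reflected event occurs in $k$ specified cells is at most $\mathfrak z^k$ [16, Theorem 5.8 and Lemma 5.9]. A cell can be bad in two ways.

*(i) A specified segment has no type.* Let $Q(\sigma,\tau)$ be the part of $V^\ell(\sigma,\tau)$ coming from untyped segments with first layer $\sigma$. If $\sigma\notin G$, then $Q=O(\eta)$. If $\sigma\in G$, more than $\alpha\ell$ layers differ from $\sigma$, so

$$Q(\sigma,\tau)\le\frac1{\alpha\ell}\sum_{j<\ell}\ \sum_{\sigma'\ne\sigma}V^j(\sigma,\sigma').$$

The terms with $\sigma'\notin G$ are $O(\eta)$. For $\sigma'\in G$, cut the sequence at its first passage from $\sigma$ to another member of $G$. This gives $V^j(\sigma,\sigma')\le j\sum_{g\ne\sigma}\Gamma_{\sigma g}=O(\ell e^{-\beta W_*})$. Hence $\max Q\to0$.

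An isolated wire has all $N$ segments untyped with probability at most $\operatorname{Tr}Q^N$. The interwire energy per cell is at most $18KT$ in modulus. Therefore $\mathfrak z\le e^{36K}4^7\max Q\to0$.

*(ii) The four segments have specified types, not all equal.* Write $\mu\mu'=\frac12\mu^2+\frac12\mu'^2-\frac12(\mu-\mu')^2$, and absorb the first two terms into the wires. Let $Z_g$ be the resulting partition function of one wire, restricted to segments of type $g$.

In the reflected event each wire has a constant type. Each cell contains at least $\ell/2$ bonds with $|\mu-\mu'|\ge1$. The weight of the event is thus at most $e^{-KN^3/4}(\max_gZ_g)^{4N^2}$.

Now restrict the full partition function to the maximizing type. There are eight adjacent pairs of segments per cell. Each pair disagrees at no more than $2\alpha\ell$ heights, and $|\mu-\mu'|\le3$. Hence $Z\ge e^{-72\alpha KN^3}(\max_gZ_g)^{4N^2}$, and so $\mathfrak z\le e^{-K/8}$.

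Combining (i) and (ii), a bad cell has $\mathfrak z\le\zeta=256e^{-K/8}+o(1)$, which can be made arbitrarily small.

Consider all translates of cells by single wire spacings and by $\ell/2$ layers. They form eight tilings, so any $k$ of them are all bad with probability at most $\zeta^{k/8}$. Neighboring good cells overlap in at least half a segment and must have the same type. Good cells of different types are therefore separated by bad cells. The Peierls sum shows that any two cells are good and of equal type with probability tending to 1 as $\zeta\to0$, uniformly in $N$. Since $\alpha$ can be taken arbitrarily small, this proves (b).

In Case II these bounds are uniform in $D\in I$. The torus average of $S^2$ is thus close to $1/4$ or to $9/4$ with probability close to 1. Wherever the limiting free energy is differentiable in $D$, this average converges in probability to $q(D)$. Hence $q(D)$ is itself close to one of these two values.

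The free energy is concave in $D$ and tends to the ground-state energy as $T\to0$. So $q$ is nondecreasing, and it tends to $1/4$ for $D<D_0$ and to $9/4$ for $D>D_0$. It must therefore jump, which proves (c).

**Part (d).** For one wire, $q$ is monotone in $D$ and lies in $[1/4,9/4]$. Since $\nu$ is continuous with limits 0 and 1, Eq. (19) extends to all $D$ with a uniform error $o(1)$.

The free energies per layer of the array and of the wire differ by at most $9J'/2$. Both are concave in $D$, with derivative $-7q$. Compare their difference quotients over a step $\Delta D$ with $J'\ll\Delta D\ll Tw$, which is possible because $\theta>W_0$. This step changes $x$ by $o(1)$, so both one-sided values of $q$ in the array equal $\frac14+2\nu(x)+o(1)$. ∎
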